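\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}
\renewcommand{\thepro}{\Alph{pro}}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\won}{{\boldsymbol 1}}

\begin{document}

\title[Lyapunov exponents for small potentials]{A short proof of the square root law for Lyapunov exponents in small random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{\textit{Mathematics Subject Classification.} 60K37, 82B41, 82B44.}
\thanks{\textit{Key words:}\quad Annealed, Green's function, Lyapunov exponent, quenched, random potential, random walk.}

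\begin{abstract}
Kosygina, Mountford and Zerner showed that for simple random walk on $\Z^d$ in a small i.i.d.\ nonnegative potential of mean $\mu$, the quenched and annealed Lyapunov exponents are both asymptotic to $\sqrt{2d\mu}$ times the Euclidean norm. We give a short proof of their theorem in its full generality. It rests on two explicit inequalities which involve only the mean and the variance of the potential. The upper bound comes from counting paths. For the lower bound we let the walk cross a sequence of slabs and charge it, during each crossing, only for the potential inside the current slab.
\end{abstract}
\maketitle

\section{Introduction, results, and examples}

Let $(S(n))_{n\ge0}$ be simple symmetric random walk on $\Z^d$, $d\ge1$, with $S(0)=0$, law $P$ and expectation $E$. By a \emph{potential} we mean a family $V=(V(x))_{x\in\Z^d}$ of i.i.d.\ $[0,\infty)$-valued random variables, independent of the walk, which are not a.s.\ zero. We write $\PP$ and $\EE$ for probability and expectation with respect to $V$. With $H(y):=\inf\{n\ge0\mid S(n)=y\}$ put
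\[
e(0,y,V):=E\bigg[\exp\bigg(-\sum_{n<H(y)}V(S(n))\bigg)\won_{H(y)<\infty}\bigg].
\]
The Lyapunov exponents are the decay rates of this quantity. They are defined by the following result, which is the only fact about the model that our proof takes from the literature.

\begin{pro}[{\cite[Proposition 4]{Ze98}, \cite[Theorem A (b)]{Fl07}}]\label{exist}
If $\EE[V(0)]<\infty$, then there is a deterministic norm $\al_V$ on $\R^d$, the quenched exponent, such that for $\ell\in\Z^d$, $\PP$-a.s.,
\[
\al_V(\ell)=\lim_{k\to\infty}\frac{-\ln e(0,k\ell,V)}{k}=\lim_{k\to\infty}\frac{-\EE[\ln e(0,k\ell,V)]}{k}.
\]
For every potential $V$ there is a norm $\beta_V$ on $\R^d$, the annealed exponent, such that for $\ell\in\Z^d$,
\[
\beta_V(\ell)=\lim_{k\to\infty}\frac{-\ln\EE[e(0,k\ell,V)]}{k}.
\]
\end{pro}

Jensen's inequality gives $\beta_V\le\al_V$, and clearly $\beta_W\le\beta_V$ if $W\le V$. The same limits are obtained if $e$ is replaced by the Green's function
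\begin{equation}\label{green}
g(0,y,V):=\sum_{m\ge0}E\bigg[\exp\bigg(-\sum_{n\le m}V(S(n))\bigg)\won_{S(m)=y}\bigg];
\end{equation}
see the appendix.

The study of these exponents for small potentials goes back to Wang \cite{Wa01,Wa02}. Under a second moment condition, she showed by supersymmetric methods that the exponents of $-\Delta+\ga V$ are of order $\sqrt\ga$ as $\ga\searrow0$. Kosygina, Mountford and Zerner then found the exact asymptotics. Their main result reads as follows.

\begin{theorem}[\cite{KMZ11}]\label{main}
Let $V_\ga$, $\ga>0$, be potentials with finite means. Suppose that, as $\ga\searrow0$, $V_\ga(0)/\ga$ converges in distribution to a random variable $\xi$ and $\EE[V_\ga(0)]/\ga\to\EE[\xi]\in[0,\infty]$. Then for every $\ell\in\R^d\setminus\{0\}$,
\[
\lim_{\ga\searrow0}\frac{\al_{V_\ga}(\ell)}{\sqrt\ga}=\lim_{\ga\searrow0}\frac{\beta_{V_\ga}(\ell)}{\sqrt\ga}=\sqrt{2d\,\EE[\xi]}\ \|\ell\|_2.
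\]
\end{theorem}

Rue\ss\ \cite{Ru11} proved an analogue for Brownian motion in a Poissonian potential, following \cite{KMZ11} for the lower bound. Mountford and Mourrat \cite{MM13,MM14} used coarse graining to treat $\ga V$ for non-integrable $V$ in $d\ge3$. We know of no earlier proof of Theorem \ref{main} other than the original one.

We derive Theorem \ref{main} from two inequalities for a single potential.

\begin{theorem}\label{up}
If $\mu:=\EE[V(0)]<1/(2d)$, then for all $\ell\in\R^d$,
\[
\al_V(\ell)\le(1+d\mu)\sqrt{2d\mu}\ \|\ell\|_2.
\]
\end{theorem}

\begin{theorem}\label{low}
Let $V(0)$ have mean $\mu$ and variance $\sigma^2<\infty$, and define $\theta>0$ by $\cosh\theta=1+d\mu$. Then for all $L\ge1$ and $\ell\in\R^d$,
\[
\beta_V(\ell)\ge-\frac{\|\ell\|_2}{L+1}\,\ln\Big(2e^{-\theta(L-1)}+4d^2\sigma^2(L+1)^3\Big).
\]
\end{theorem}

Note that $\theta\sim\sqrt{2d\mu}$ as $\mu\searrow0$.

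\begin{proof}[Proof of Theorem \ref{main}]
For any potentials $V_\ga$ with finite means,
\begin{equation}\label{limsup}
\limsup_{\ga\searrow0}\frac{\al_{V_\ga}(\ell)}{\sqrt\ga}\le\limsup_{\ga\searrow0}\sqrt{\frac{2d\,\EE[V_\ga(0)]}{\ga}}\ \|\ell\|_2.
\end{equation}
Indeed, if the right side is finite, then $\EE[V_\ga(0)]\to0$ and Theorem \ref{up} applies. Since $\beta_{V_\ga}\le\al_{V_\ga}$, it remains to show that
\begin{equation}\label{liminf}
\liminf_{\ga\searrow0}\frac{\beta_{V_\ga}(\ell)}{\sqrt\ga}\ge\sqrt{2d\,\EE[\xi]}\ \|\ell\|_2.
\end{equation}
We may assume $\EE[\xi]>0$. Fix $a>0$ and apply Theorem \ref{low} to the smaller potential $V_\ga\wedge(a\ga)$, with $L=a/\sqrt\ga$. Convergence in distribution gives $\mu/\ga\to\EE[\xi\wedge a]$, so $\theta(L-1)\to a\sqrt{2d\,\EE[\xi\wedge a]}$. Also $\sigma^2\le a^2\ga^2$, so $\sigma^2(L+1)^3\to0$. Therefore
\[
\liminf_{\ga\searrow0}\frac{\beta_{V_\ga}(\ell)}{\sqrt\ga}\ge\Big(\sqrt{2d\,\EE[\xi\wedge a]}-\frac{\ln2}{a}\Big)\|\ell\|_2,
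\]
and $a\to\infty$ yields (\ref{liminf}).
\end{proof}

The proof of (\ref{liminf}) used only convergence in distribution, so the two one-sided theorems of \cite{KMZ11} are also recovered under their original hypotheses.

\begin{ex}
The two principal applications in \cite{KMZ11} are $V_\ga=\ga V$ with $\EE[V(0)]<\infty$, and $V_\ga=\ln(1+\ga V)$ with $\EE[\ln(1+V(0))]<\infty$. In both cases Theorem \ref{main} applies with $\xi=V(0)$, in the second by monotone convergence. Let $\Delta f(y):=\frac1{2d}\sum_{\|z\|_2=1}f(y+z)-f(y)$. The Green's function of $-\Delta+\ga V$ is $g(0,y,\ln(1+\ga V))$ by \cite[Proposition 2]{Ze98}. Hence its quenched and annealed decay rates in direction $\ell$, divided by $\sqrt\ga$, tend to $\sqrt{2d\,\EE[V(0)]}\,\|\ell\|_2$.
\end{ex}

\begin{ex}
Theorems \ref{up} and \ref{low} also apply outside the setting of Theorem \ref{main}. Taking $L=a/\theta$ with $a$ large shows that
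\[
\al_V(\ell)\sim\beta_V(\ell)\sim\sqrt{2d\mu}\,\|\ell\|_2\qquad\text{whenever $\mu\to0$ and $\sigma^2=o(\mu^{3/2})$.}
\]
For instance, let $1/2<b<1$, and let $V_\ga(0)$ equal $\ga^b$ with probability $\ga^{1-b}$ and $0$ otherwise. Then $\mu=\ga$ and $\sigma^2\le\ga^{1+b}$. So both exponents are asymptotic to $\sqrt{2d\ga}\,\|\ell\|_2$, although $V_\ga(0)/\ga\to0$ in probability.
\end{ex}

Our lower bound keeps one idea of \cite{KMZ11}: the path is cut into i.i.d.\ pieces at the times when it has advanced by a fixed distance. In that paper different pieces collect potential from the same sites. This interaction is controlled by truncating local times on several scales and estimating the maximal local time, and the constant then comes from Donsker's theorem. Here we simply ignore all potential behind the starting point of each piece. The pieces then use disjoint sets of sites, and the annealed expectation factorizes exactly. The price is a factor $2$ per piece, which is harmless when the pieces are long. Independence of disjoint slabs also underlies the renewal decompositions in \cite{Fl08,Zy09,KM12}, where it is obtained by confining the path. Within one piece we use the usual variance computation for random walk in random scenery, cf.\ \cite{KS79}.

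For the upper bound, \cite{KMZ11} passes through point-to-hyperplane exponents, duality and a compactness argument. We replace these by a standard multinomial estimate, as in the method of types \cite[Section 2.1]{DZ98}. The use of Jensen's inequality parallels the comparison with a constant potential in \cite[Proposition 4]{Ze98}, and the choice of speed is the one in the heuristic discussion of \cite{MM13}. For constant potentials much more is known; see \cite[Theorem 21]{Ze98} and \cite{MS21}.

Section \ref{tools} contains two lemmas on slab crossings. Theorem \ref{up} is proved in Section \ref{upper}, which does not need these lemmas, and Theorem \ref{low} in Section \ref{lower}. The appendix serves only to translate the results from $e$ to $g$.

\section{Two tools}\label{tools}

Fix a unit vector $u\in\R^d$ and $L\ge1$, and let $X_n:=S(n)\cdot u$. This is a symmetric random walk on $\R$ with $|X_1|\le1$ and $E[X_1^2]=1/d$. In particular $T:=\inf\{n\ge0\mid X_n\ge L\}$ is a.s.\ finite. Define
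\begin{gather*}
\HH:=\{x\in\Z^d\mid x\cdot u\ge0\},\qquad N(x):=\#\{n<T\mid S(n)=x\},\\
A:=\sum_{x\in\HH}N(x),\qquad Z:=\sum_{x\in\HH}N(x)V(x),\qquad q:=E\big[\EE[e^{-Z}]\big].
\end{gather*}
Thus $A$ is the time spent, and $Z$ the potential collected, in the slab $\{0\le x\cdot u<L\}$ before time $T$.

\begin{lemma}\label{slab}
If $k\in\N$ and $y\cdot u\ge k(L+1)$, then $\EE[e(0,y,V)]\le q^k$.
\end{lemma}

\begin{proof}
Let $T_0:=0$ and $T_{j+1}:=\inf\{n\ge T_j\mid X_n\ge X_{T_j}+L\}$, and put
\[
Z_j:=\sum_{T_j\le n<T_{j+1}}V(S(n))\,\won_{X_n\ge X_{T_j}},
\]
so that $Z_0=Z$. As the steps of $X$ are at most $1$, we have $X_n<k(L+1)$ for all $n<T_k$. Hence $H(y)\ge T_k$, and $e(0,y,V)\le E[e^{-Z_0-\dots-Z_{k-1}}]$.

For a fixed path, $Z_j$ depends on $V$ only through the sites in the slab $\{X_{T_j}\le x\cdot u<X_{T_j}+L\}$. These slabs are disjoint, so
\[
\EE[e(0,y,V)]\le E\bigg[\prod_{j<k}\EE[e^{-Z_j}]\bigg].
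\]
Since $\PP$ is shift invariant, $\EE[e^{-Z_j}]$ is a function, the same for all $j$, of the piece $(S(n)-S(T_j))_{T_j\le n\le T_{j+1}}$. The pieces are i.i.d.\ by the strong Markov property, so the right side equals $q^k$.
\end{proof}

The second lemma concerns the walk alone. Its first part is a discrete version of the classical formula $1/\cosh(L\sqrt{2\lambda})$ for the Laplace transform of the time which Brownian motion spends above $0$ before reaching $L$. Its second part uses a discrete form of Tanaka's formula.

\begin{lemma}\label{walk}
Let $\mu,\theta>0$ satisfy $\cosh\theta=1+d\mu$. Then
\[
E[e^{-\mu A}]\le2e^{-\theta(L-1)}\qquad\text{and}\qquad\sum_{x\in\HH}E[N(x)^2]\le8d^2(L+1)^3.
\]
\end{lemma}

\begin{proof}
Write $t^+:=\max\{t,0\}$ and $A_n:=\#\{m<n\mid X_m\ge0\}$, so that $A=A_T$. Since $|X_1|\le1$, the power series of $\cosh$ gives
\[
E[\cosh(\theta X_1)]\le1+(\cosh\theta-1)E[X_1^2]=1+\mu\le e^\mu.
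\]
Let $\varphi(t):=\cosh(\theta(t-1)^+)$. If $t<0$, then $\varphi(t+X_1)=1=\varphi(t)$. For any $t$, with $r:=(t-1)^+$, we have $(t+X_1-1)^+\le|r+X_1|$, and so by the symmetry of $X_1$,
\[
E[\varphi(t+X_1)]\le E[\cosh(\theta r+\theta X_1)]=\cosh(\theta r)\,E[\cosh(\theta X_1)]\le e^\mu\varphi(t).
\]
Thus $\varphi(X_n)e^{-\mu A_n}$ is a nonnegative supermartingale starting at $1$. Stopping it at $T$ proves the first claim, because $\varphi(X_T)\ge e^{\theta(L-1)}/2$.

For the second claim, note that $t^+$ and $(t^+)^2$ are convex, that $E[X_1^+]\ge E[(X_1^+)^2]=1/(2d)$, and that $((t+s)^+)^2\ge t^2+2ts+(s^+)^2$ for $t\ge0$ and $s\in\R$. Hence
\[
X_n^+-\frac{\#\{m<n\mid S(m)=0\}}{2d}\qquad\text{and}\qquad(X_n^+)^2-\frac{A_n}{2d}
\]
are submartingales starting at $0$. Stop them at $n\wedge T$, use $X_{n\wedge T}^+\le L+1$, and let $n\to\infty$. This gives
\begin{equation}\label{means}
E[N(0)]\le2d(L+1)\qquad\text{and}\qquad E[A]\le2d(L+1)^2.
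\end{equation}
Now let $x\in\HH$. A walk started at $x$ has to advance by at most $L$ to reach level $L$, so until then it visits $x$ at most $E[N(0)]$ times on average. By the Markov property at time $n$,
\[
E[N(x)^2]\le2\sum_{0\le n\le m}P[S(n)=S(m)=x,\ m<T]\le2E[N(x)]\,E[N(0)].
\]
Sum over $x\in\HH$ and apply (\ref{means}).
\end{proof}

\section{Proof of the upper bound}\label{upper}

On the event $\{S(m)=y\}$ we have $H(y)\le m$. If this event has positive probability, then Jensen's inequality gives
\[
-\ln e(0,y,V)\le E\bigg[\sum_{n<m}V(S(n))\ \bigg|\ S(m)=y\bigg]-\ln P[S(m)=y],
\]
and therefore
\begin{equation}\label{jensen}
-\EE[\ln e(0,y,V)]\le m\mu-\ln P[S(m)=y].
\end{equation}

Let $v\in\Q^d$ with $\|v\|_2<1/d$. The $2d$ rational numbers $p_{\pm i}:=(1\pm dv_i)/(2d)$, $1\le i\le d$, are positive and add up to $1$. Let $m$ run through the multiples of a common denominator of them. A path which, for each $i$, makes $mp_i$ positive and $mp_{-i}$ negative steps in the $i$-th coordinate ends at $mv$. By Stirling's formula,
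\[
P[S(m)=mv]\ge\frac{(2d)^{-m}\,m!}{\prod_j(mp_j)!}=\exp\bigg(-m\sum_jp_j\ln(2dp_j)+o(m)\bigg).
\]
For $|s|<1$,
\[
(1+s)\ln(1+s)+(1-s)\ln(1-s)=\sum_{k\ge1}\frac{s^{2k}}{k(2k-1)}\le s^2+s^4.
\]
We use this with $s=dv_i$, put $y=mv$ in (\ref{jensen}), divide by $m$ and let $m\to\infty$. The result is
\[
\al_V(v)\le\mu+\sum_jp_j\ln(2dp_j)\le\mu+\frac d2\|v\|_2^2+\frac{d^3}2\|v\|_2^4.
\]
By continuity, the inequality between the outer terms holds for all $v\in\R^d$ with $\|v\|_2<1/d$. Since $\mu<1/(2d)$, this includes every $v$ of length $\sqrt{2\mu/d}$. For such $v$ the bound equals $2\mu(1+d\mu)=(1+d\mu)\sqrt{2d\mu}\,\|v\|_2$. Theorem \ref{up} follows by homogeneity. \qed

\section{Proof of the lower bound}\label{lower}

Both sides of the inequality in Theorem \ref{low} are continuous and positively homogeneous in $\ell$, so it suffices to consider $\ell\in\Z^d\setminus\{0\}$. Let $u:=\ell/\|\ell\|_2$. Applying Lemma \ref{slab} with $y=n\ell$ and $k=\lfloor n\|\ell\|_2/(L+1)\rfloor$ and letting $n\to\infty$, we get
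\begin{equation}\label{betaq}
\beta_V(\ell)\ge-\frac{\|\ell\|_2}{L+1}\,\ln q.
\end{equation}
For a fixed path, $Z$ has mean $\mu A$ and variance $\sigma^2\sum_{x\in\HH}N(x)^2$ under $\PP$. Taylor's formula gives $e^{-z}\le e^{-c}-e^{-c}(z-c)+(z-c)^2/2$ for $z,c\ge0$. With $z=Z$ and $c=\mu A$ we obtain
\[
\EE[e^{-Z}]\le e^{-\mu A}+\frac{\sigma^2}2\sum_{x\in\HH}N(x)^2.
\]
Averaging over the path and using Lemma \ref{walk} yields
\[
q\le2e^{-\theta(L-1)}+4d^2\sigma^2(L+1)^3.
\]
Together with (\ref{betaq}) this proves Theorem \ref{low}. \qed

\section{Appendix}

We show that $e$ may be replaced by $g$ in Proposition \ref{exist}. This is proved in the appendix of \cite{KMZ11}. We include a variant of that argument so that no result of that paper is assumed. Let $g_y$ be defined like $g(0,y,V)$ in (\ref{green}), but for the walk started at $y$. Then $g_y\ge e^{-V(y)}$, and $g_y$ has the same law as $g_0$. As in \cite{Ze98}, the strong Markov property gives
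\[
g(0,y,V)=e(0,y,V)\,g_y\qquad\text{and}\qquad g_0\le\frac1{1-\rho},
\]
where $\rho:=E[\exp(-\sum_{n<\tau}V(S(n)))\won_{\tau<\infty}]$ and $\tau$ is the time of the first return to $0$.

We claim that all moments of $g_0$ are finite. For $r\ge1$ let $B_r$ be the event that the first coordinate of the walk moves to $1$ in the first step and then reaches $r$ before $0$. By the gambler's ruin formula, $P[B_r]=1/(2dr)$. Let $z_r$ be the first site visited with first coordinate $r$, and put $Y_r:=E[1-e^{-V(z_r)}\mid B_r]$. On $B_r$ the site $z_r$ is visited before time $\tau$, so $1-\rho\ge Y_r/(2dr)$. The $Y_r$ depend on disjoint hyperplanes and are thus independent. They lie in $[0,1]$ and have mean $c:=\EE[1-e^{-V(0)}]>0$, so $\PP[Y_r\ge c/2]\ge c/2$. Hence $R:=\min\{r\mid Y_r\ge c/2\}$ has exponential tails, and $g_0\le4dR/c$ proves the claim.

If $\EE[V(0)]<\infty$, then $|\ln g_0|\le V(0)+g_0$ is integrable. Thus $k^{-1}\ln g_{k\ell}\to0$ in $L^1$ and, by the Borel--Cantelli lemma, almost surely. This settles the quenched case. In the annealed case, $e(0,y,V)$ is at most $1$ and is independent of $V(y)$. With H\"older's inequality we get, for every $p>1$,
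\[
\EE[e^{-V(0)}]\,\EE[e(0,y,V)]\le\EE[g(0,y,V)]\le\EE[g_0^p]^{1/p}\,\EE[e(0,y,V)]^{1-1/p}.
\]
Put $y=k\ell$, take logarithms, divide by $k$, and let first $k\to\infty$ and then $p\to\infty$. \qed

\end{document}
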